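\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\red}[1]{\overline{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cW}{\mathcal{W}}

\title{Homomorphism reconfiguration via alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Shortest $H$-Recoloring} problem asks for the fewest single-vertex changes that turn one homomorphism $G\to H$ into another, with a homomorphism at every step. Wrochna proved that it can be solved in polynomial time when $H$ has no $C_4$ subgraph, even if $H$ is part of the input. His proof characterizes recoloring sequences through the fundamental groupoid of $H$ and then solves conjugacy equations in a free group.

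We give a short proof that needs neither step. An exchange argument shows that in a shortest sequence, adjacent vertices take turns. It follows that such a sequence can either be read off from one of polynomially many walks in $G$, or be reordered to pass through a coloring that maps all of $G$ to one edge. The same proof covers loops, lists and directed edges.
\end{abstract}

\section{Introduction}

\paragraph*{Reconfiguration}
In a reconfiguration problem we are given two solutions of a combinatorial problem and want to get from one to the other by small changes, passing through solutions only. There are usually exponentially many solutions, and a shortest route may be exponentially long. A polynomial-time algorithm therefore has to rely on some structure in the routes.

\paragraph*{Homomorphisms}
The solutions in this paper are the \emph{$H$-colorings} of a graph $G$, that is, the maps $V(G)\to V(H)$ that send edges to edges. The vertices of $H$ are called \emph{colors}, and a \emph{move} changes the color of one vertex of $G$. Given $G$ and two $H$-colorings $\alpha,\beta$, the problem \textsc{$H$-Recoloring} asks whether some sequence of moves leads from $\alpha$ to $\beta$ through $H$-colorings. \textsc{Shortest $H$-Recoloring} asks whether a given number of moves is enough.

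\paragraph*{Related work}
For $H=K_k$, the first problem is PSPACE-complete when $k\geq4$~\cite{BC09} and polynomial when $k=3$~\cite{CHJ11}. Johnson et al.~\cite{JKKPP16} found shortest sequences for $k=3$ in polynomial time. Wrochna~\cite{Wro20} extended both positive results to all \emph{square-free} graphs $H$, those with no $C_4$ subgraph.

His argument has three stages. First, he characterizes the walks in $H$ that one vertex can trace during a recoloring, by a homotopy condition, a parity condition and a condition on frozen cycles. Second, he computes the set of these walks, using an algorithm for simultaneous conjugacy in free groups and the description of commuting elements by primitive roots. Third, he minimizes the number of moves over this set, case by case.

This method was later adapted to reflexive graphs by Lee, Noel and Siggers~\cite{LNS23} and to digraphs by L\'ev\^eque, M\"uhlenthaler and Suzan~\cite{LMS23}. M\"uhlenthaler, Siggers and Suzan~\cite{MSS24} simplified the reflexive case by reducing it to Wrochna's theorem. The homotopy types of the corresponding Hom complexes were determined in~\cite{FKN24,Mat24}.

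\paragraph*{Results}
We give an elementary, self-contained proof of the main result of~\cite{Wro20}: \textsc{Shortest $H$-Recoloring} is solvable in polynomial time for square-free $H$, with $H$ given as part of the input (Theorem~\ref{thm:main}).

The simplification comes from studying only a shortest sequence that is assumed to exist. We never need to decide which walks can be traced or to explain why an instance has no solution. In a shortest sequence the moves of adjacent vertices alternate (Section~\ref{sec:alt}), and so a shortest sequence can be rebuilt from the history of one vertex (Section~\ref{sec:rebuild}). Either some vertex has its history on a list of polynomial size, or the problem splits at a coloring that maps $G$ to a single edge (Section~\ref{sec:guess}). There are few such colorings, so one shortest-path computation finishes the job (Section~\ref{sec:algo}). The proof also works for arbitrary binary constraints, provided that a vertex may move only when all its neighbors have the same color (Theorem~\ref{thm:general}).

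\paragraph*{Relation to the topological proof}
Several ingredients are due to Wrochna. These are vertex walks, the fact that one of them determines the others, and the orientation of each edge by which end moves first, with the resulting shift between walks~\cite[Sections 3, 4 and 6]{Wro20}. He also shows that vertex walks of shortest sequences are reduced. He deduces this from his characterization, whereas we prove it directly and start from it. Guessing part of a vertex walk from the image of a path in $G$ occurs in one case of his minimization~\cite[Section 8]{Wro20}.

Height functions go back, in this context, to~\cite{CHJ11,JKKPP16}, and moves are scheduled greedily along prescribed walks in~\cite{LMS23}. Alternating moves amount to turning sources of an orientation into sinks, an operation that Pretzel~\cite{Pre86} studied by counting forward and backward edges on cycles. Our contribution is the dichotomy of Section~\ref{sec:guess}, which, together with the exchange argument, replaces all three stages above.

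\section{Preliminaries}\label{sec:prelim}

Graphs are finite and undirected, and $G$ has no loops. We allow loops in $H$ and call it \emph{square-free} if any two distinct vertices have at most one common neighbor. For loopless $H$ this agrees with the definition above. \textbf{Until Section~\ref{sec:concl}, $H$ is square-free.}

A \emph{recoloring sequence} is a sequence of $H$-colorings, each obtained from the previous one by a move. Its \emph{length} is the number of moves, and $\dist(\alpha,\beta)$ is the least length of a sequence from $\alpha$ to $\beta$. Components of $G$ are recolored independently, and an isolated vertex needs at most one move. We therefore assume that \textbf{$G$ is connected and has $n\geq2$ vertices.}

\subsection*{Walks}
A \emph{walk} $W=(w_0,\dots,w_r)$ is a sequence of vertices in which consecutive ones are adjacent. We write $|W|=r$, $W[i]=w_i$ and $W[i,j]=(w_i,\dots,w_j)$ for $0\le i\le j\le r$, and call $W[i,j]$ a \emph{subwalk}. If $W$ is a walk in $G$, then $\alpha(W)=(\alpha(w_0),\dots,\alpha(w_r))$ is a walk in $H$.

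A walk is \emph{reduced} if $w_i\neq w_{i+2}$ for all $i$. A \emph{cancellation} replaces a subwalk $(x,y,x)$ by $(x)$. Let $\red{W}$ be the reduced walk obtained by repeatedly making the rightmost possible cancellation. (It is well known that the order does not matter.)

\subsection*{Pivots and vertex walks}
Suppose that $v$ moves from color $a$ to color $b\neq a$. The color of each neighbor of $v$ is adjacent to both $a$ and $b$. Since $H$ is square-free, all neighbors of $v$ have the same color, which we call the \emph{pivot} of the move. This is our only use of square-freeness.

Given a recoloring sequence $S$, let $m_v$ be the number of moves of $v$. The \emph{vertex walk} of $v$ is
\[
S_v=(a_0,p_1,a_1,\dots,p_{m_v},a_{m_v}),
\]
where $a_k$ is the color of $v$ after $k$ of its moves and $p_k$ is the pivot of its $k$-th move. It is a walk in $H$ of length $2m_v$.

\begin{lemma}\label{lem:reorder}
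Let $S$ be a recoloring sequence from $\alpha$ to $\beta$. Reorder its moves so that, for every edge $uv$, the moves made at $u$ or $v$ stay in the same order. The result is a recoloring sequence from $\alpha$ to $\beta$ with the same vertex walks.
\end{lemma}
\begin{proof}
Every edge goes through the same pairs of colors as before, in the same order.
\end{proof}

\section{Shortest sequences alternate}\label{sec:alt}

Throughout Sections~\ref{sec:alt}--\ref{sec:guess}, $S$ is a shortest recoloring sequence from $\alpha$ to $\beta$. We first show that no vertex uses the same pivot twice in a row.

\begin{lemma}\label{lem:alt}
Consecutive moves of the same vertex have different pivots. Hence every $S_v$ is reduced, and the moves of any two adjacent vertices alternate.
\end{lemma}
\begin{proof}
Suppose that some vertex $v$ moves from $a$ to $b$ and next from $b$ to $c$, both times with pivot $p$. Choose such a pair of moves, over all vertices, as close together in $S$ as possible.

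Every neighbor $u$ of $v$ has color $p$ at both moments. If $u$ moves in between, it must do so at least twice. All these moves have pivot $b$, the color of $v$, so they include a closer pair. Hence no neighbor of $v$ moves in between. We can then send $v$ straight to $c$ at the first moment (or leave it alone if $c=a$) and omit the second move. This shortens $S$, a contradiction.

Consecutive colors of $v$ differ and so do its consecutive pivots, which means that $S_v$ is reduced. If $v$ moved twice with no move of a neighbor $u$ in between, the color of $u$ would be the pivot both times.
\end{proof}

Orient each edge $uv$ of $G$ as $u\to v$ if the first move made at $u$ or $v$ is made at $u$. If neither end moves, orient the edge arbitrarily. When $u\to v$, the moves come in the order $u,v,u,v,\dots$, each using the current color of the other vertex as its pivot. Thus, writing $a_k$ and $b_k$ for the successive colors of $u$ and $v$, we have $S_u=(a_0,b_0,a_1,b_1,\dots)$ and $S_v=(b_0,a_1,b_1,\dots)$. In other words,
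\begin{equation}\label{eq:shift}
u\to v\quad\Longrightarrow\quad S_u[i+1]=S_v[i]\quad\text{whenever both sides are defined.}
\end{equation}

Alternation also lets us pause each vertex after a prescribed number of moves.

\begin{lemma}\label{lem:cut}
Let $0\le k_v\le m_v$ be integers, for $v\in V(G)$, such that $k_v\le k_u\le k_v+1$ whenever $u\to v$. Then $\gamma(v)=S_v[2k_v]$ defines an $H$-coloring that lies on a shortest sequence from $\alpha$ to $\beta$, and $\dist(\alpha,\gamma)=\sum_v k_v$.
\end{lemma}
\begin{proof}
Mark the first $k_v$ moves of each vertex $v$. On an edge $u\to v$, the marked moves form an initial segment of the order $u,v,u,v,\dots$. By Lemma~\ref{lem:reorder}, we can perform all marked moves first and the others afterwards, each group in its original order. This is again a shortest sequence, and it reaches $\gamma$ after $\sum_v k_v$ moves.
\end{proof}

\section{Rebuilding a sequence from one vertex walk}\label{sec:rebuild}

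To find a shortest sequence, it is enough to guess one of its vertex walks.

\begin{lemma}\label{lem:rebuild}
There is a polynomial-time algorithm that, given $G,H,\alpha,\beta$, a vertex $q$ of $G$ and a walk $Q$ in $H$, either fails or returns a recoloring sequence from $\alpha$ to $\beta$. If $Q=S_q$ for some shortest sequence $S$ from $\alpha$ to $\beta$, it returns a shortest sequence.
\end{lemma}
\begin{proof}
We describe the algorithm assuming that $Q=S_q$. On a general input it follows the same instructions, and fails if it gets stuck or if the result is not a recoloring sequence from $\alpha$ to $\beta$.

Suppose that $S_v=(a_0,p_1,a_1,\dots,p_m,a_m)$ is known and $u$ is a neighbor of $v$. Put $p_0=\alpha(u)$ and $p_{m+1}=\beta(u)$. The moves of $v$ divide $S$ into periods numbered $0,\dots,m$. During period $i$, the vertex $v$ has color $a_i$, while $u$ gets from $p_i$ to $p_{i+1}$ in at most one move, by alternation. So $u$ moves, with pivot $a_i$, exactly when $p_i\neq p_{i+1}$. This determines $S_u$, and $|S_u|\le|S_v|+2$. Proceeding along a spanning tree, we compute all vertex walks, each of length at most $|Q|+2n$.

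It remains to order the moves. Call the next move of a vertex \emph{available} if all its neighbors currently have the pivot of that move as their color. Starting from $\alpha$, the algorithm performs available moves, chosen arbitrarily, until all moves are used.

The first move of $S$ is available at the start. Conversely, suppose that the first move of some vertex $v$ is available at the start. A neighbor that moved before it in $S$ would have done so exactly once, by alternation, and so would no longer have the pivot as its color. Thus no neighbor does, and by Lemma~\ref{lem:reorder} this move can be brought to the front of $S$. What follows it is a shortest sequence from the new coloring to $\beta$, made of the remaining moves. By induction on the length of $S$, the algorithm performs all the moves and reaches $\beta$.
\end{proof}

\section{High walks and flat colorings}\label{sec:guess}

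By~\eqref{eq:shift}, following an edge of $G$ forward shifts the vertex walk by one position, and the entry that drops off is a color of $\alpha$. If we can travel far enough forward, we therefore see an entire vertex walk written in $\alpha$. If we cannot, all vertex walks will turn out to share an edge of $H$, and we can gather the whole of $G$ on it.

Fix a spanning tree $F$ of $G$. For a vertex $v$ and an ordered pair $(x,y)$ of adjacent vertices, let $C_{v,x,y}$ be the closed walk that goes from $v$ to $x$ in $F$, steps to $y$, and returns to $v$ in $F$. Its length is less than $2n$. Let $\cW$ be the set of all subwalks of the walks obtained by repeating some $C_{v,x,y}$ exactly $8n$ times. This set depends only on $G$ and $F$, and can be listed in polynomial time. It is closed under taking subwalks and contains every path of $F$.

The \emph{rise} $h(W)$ of a walk $W$ in $G$ is the number of its steps that follow the orientation $\to$, minus the number that go against it. A walk $W$ starting at $v$ is \emph{high} if $h(W)\geq|S_v|$. For example, a vertex that never moves is by itself a high walk.

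\begin{lemma}\label{lem:high}
If $\cW$ contains a high walk, then it contains a walk $W$ whose first vertex $q$ satisfies $S_q=\red{\alpha(W)}$.
\end{lemma}
\begin{proof}
Choose a high walk $W=(w_0,\dots,w_r)\in\cW$ with $r$ as small as possible, and put $i_j=h(W[j,r])$. We claim that
\[
i_0=|S_{w_0}|\qquad\text{and}\qquad 0\le i_j\le|S_{w_j}|\quad\text{for all }j.
\]
This is clear for $r=0$, so let $r>0$. For $j>0$ the suffix $W[j,r]$ is not high, so $i_j<|S_{w_j}|$. For $j<r$ the prefix $W[0,j]$ is not high, so $i_0-i_j<|S_{w_0}|\le i_0$ and hence $i_j>0$. In particular $i_{r-1}=1$, and the same inequalities for $j=r-1$ give $i_0=|S_{w_0}|$. As $i_r=0$, the claim follows.

Let $A_j=S_{w_j}[0,i_j]$, a reduced walk starting at $\alpha(w_j)$. We show by downward induction that $A_j=\red{\alpha(W[j,r])}$. For $j=r$, both walks consist of $\alpha(w_r)$ alone. For $j<r$, it suffices to check that prepending $\alpha(w_j)$ to $A_{j+1}$ and reducing gives $A_j$.
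\begin{itemize}
\item If $w_j\to w_{j+1}$, then $i_j=i_{j+1}+1$. By~\eqref{eq:shift}, $A_j$ is $A_{j+1}$ with $\alpha(w_j)$ prepended.
\item If $w_{j+1}\to w_j$, then $i_{j+1}=i_j+1$. By~\eqref{eq:shift}, $A_{j+1}$ is $A_j$ with $\alpha(w_{j+1})$ prepended. Prepending $\alpha(w_j)$ as well and making one cancellation returns $A_j$.
\end{itemize}
Since $A_0=S_{w_0}$, the lemma follows.
\end{proof}

Call an $H$-coloring \emph{flat} if $G$ is bipartite and the coloring is constant on each of its two sides. As $G$ is connected, there are at most $2|E(H)|$ flat colorings.

\begin{lemma}\label{lem:flat}
If $\cW$ contains no high walk, then some shortest sequence from $\alpha$ to $\beta$ passes through a flat coloring $\gamma\notin\{\alpha,\beta\}$.
\end{lemma}
\begin{proof}
Let $\varphi(v)$ be the rise of the path in $F$ from a fixed root to $v$. The path in $F$ from $v$ to $w$ then has rise $\varphi(w)-\varphi(v)$. Consequently
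\[
d_{xy}:=h(C_{v,x,y})=\varphi(x)+h((x,y))-\varphi(y)
\]
does not depend on $v$, and $d_{yx}=-d_{xy}$.

We first show that all $d_{xy}$ are zero, because otherwise the recoloring would go round in a circle. Suppose that $d=d_{xy}>0$, and note that $d<2n$. For every $v$, the $8n$-fold repetition of $C_{v,x,y}$ is not high, so $|S_v|>8nd\geq8n$. Start at position $4n$ of $S_v$ and go twice around $C_{v,x,y}$, applying~\eqref{eq:shift} at each step. A forward step lowers the position by one, a backward step raises it by one, and the color at the position stays the same. There are fewer than $4n$ steps, so the position stays between $0$ and $8n$, where all vertex walks are defined. Therefore
\[
S_v[4n]=S_v[4n-2d]\qquad\text{for every }v.
\]
Apply Lemma~\ref{lem:cut} once with all $k_v=2n$ and once with all $k_v=2n-d$. The same coloring is then at distance both $2n^2$ and $n(2n-d)$ from $\alpha$, a contradiction.

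Thus $\varphi(v)=\varphi(u)+1$ whenever $u\to v$. Choose $w$ maximizing $\varphi$ and put $i_v=\varphi(w)-\varphi(v)\geq0$, so that $i_u=i_v+1$ whenever $u\to v$. The path in $F$ from $v$ to $w$ is not high, so $i_v+1\le|S_v|$. By~\eqref{eq:shift}, the two colors
\[
a=S_v[i_v],\qquad b=S_v[i_v+1]
\]
are the same for adjacent vertices $v$, and hence for all $v$.

The numbers $k_v=\lceil i_v/2\rceil$ satisfy the hypothesis of Lemma~\ref{lem:cut}. The resulting coloring $\gamma$ takes the value $a$ where $i_v$ is even and $b$ where $i_v$ is odd. Since the parity of $i_v$ changes across every edge, $\gamma$ is flat. Finally, $k_u>0$ at the tail $u$ of any edge, while $k_w=0<m_w$. So $0<\sum_v k_v<\sum_v m_v$, and $\gamma$ is neither $\alpha$ nor $\beta$.
\end{proof}

\section{The main algorithm}\label{sec:algo}

We now try every guess between every two of the colorings that can serve as endpoints.

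\begin{theorem}\label{thm:main}
Given a graph $G$, a square-free graph $H$ and two $H$-colorings $\alpha,\beta$ of $G$, one can find a shortest recoloring sequence from $\alpha$ to $\beta$, or conclude that there is no sequence, in time polynomial in the sizes of $G$ and $H$. In particular, \textsc{$H$-Recoloring} and \textsc{Shortest $H$-Recoloring} are solvable in polynomial time, even when $H$ is part of the input.
\end{theorem}
\begin{proof}
Build a weighted digraph $X$ whose vertices are $\alpha$, $\beta$ and the flat colorings. For every ordered pair $(\sigma,\tau)$ of distinct vertices of $X$ and every $W\in\cW$, run the algorithm of Lemma~\ref{lem:rebuild} on $\sigma,\tau$, with $q=W[0]$ and $Q=\red{\sigma(W)}$. Whenever it returns a sequence, add an arc from $\sigma$ to $\tau$, weighted by the length of that sequence. Then find a minimum-weight path from $\alpha$ to $\beta$ in $X$ and concatenate the sequences on its arcs. If there is no path, report that there is no sequence. All of this takes polynomial time.

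Each path in $X$ gives a recoloring sequence whose length is the weight of the path. It remains to show that whenever $\dist(\sigma,\tau)$ is finite, for vertices $\sigma,\tau$ of $X$, there is a path from $\sigma$ to $\tau$ in $X$ of weight at most $\dist(\sigma,\tau)$.

We use induction on the distance, the case $\sigma=\tau$ being trivial. Take a shortest sequence from $\sigma$ to $\tau$. If $\cW$ contains a high walk for this sequence, then Lemmas~\ref{lem:high} and~\ref{lem:rebuild} give a single arc of weight $\dist(\sigma,\tau)$. Otherwise Lemma~\ref{lem:flat} gives a vertex $\gamma\notin\{\sigma,\tau\}$ of $X$ with
\[
\dist(\sigma,\gamma)+\dist(\gamma,\tau)=\dist(\sigma,\tau),
\]
and we apply the induction hypothesis to both parts.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

\subsection*{Generalizations}
Wrochna~\cite[Section 9]{Wro20} remarks that his results hold for any graph $H$, if a vertex may move only when all its neighbors have the same color. Call such moves \emph{monochromatic}. Our proof allows, in addition, a different constraint on every edge.

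\begin{theorem}\label{thm:general}
Let $G$ be a loopless graph and $D$ a finite set of colors. Suppose that each edge $uv$, with its ends taken in a fixed order, is given a relation $R_{uv}\subseteq D\times D$. Call $\sigma\colon V(G)\to D$ a \emph{solution} if $(\sigma(u),\sigma(v))\in R_{uv}$ for every edge. Given two solutions, one can find a shortest sequence of solutions joining them by monochromatic moves, or conclude that there is none, in time polynomial in the sizes of $G$ and $D$.
\end{theorem}
\begin{proof}
Repeat the argument with solutions in place of $H$-colorings and sequences of colors in place of walks in $H$, allowing only monochromatic moves. Pivots now exist by definition. Sequences are modified only through Lemma~\ref{lem:reorder} and in the proof of Lemma~\ref{lem:alt}. In both places, every edge receives only pairs of colors that it had in the original sequence, and every move remains monochromatic. The algorithm of Lemma~\ref{lem:rebuild} checks its own output, and there are at most $|D|^2$ flat solutions.
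\end{proof}

For square-free $H$, this lets us restrict each vertex of $G$ to a list of colors, by building the lists into the relations. It also applies to homomorphisms to a loopless digraph in which no $4$-cycle has two forward and two backward arcs. There every move is monochromatic, since two different colors on the neighbors, together with the old and new colors of the moving vertex, would form such a cycle. We thus obtain Theorem~1 of~\cite{LMS23}, along with its version for shortest sequences.

\subsection*{Running time}
We have kept the algorithm simple at the expense of the degree of the polynomial. For deciding reachability alone, the algorithm of~\cite{Wro20} is much faster, taking time $O(|E(G)|\cdot|V(G)|+|E(H)|)$. The topological method also describes the vertex walks of sequences that are not shortest, which our argument bypasses. It would be interesting to know whether the first move of a shortest sequence can be found within the same time bound.

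\end{document}
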